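# A supervised follow-up with optimal false alarm rate for multi-detector searches of gravitational waves from core-collapse supernovae

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a supervised follow-up of coherent WaveBurst (cWB) in which each candidate is also compared with time slides of its own data. Suppose that $K$ independent detectors provide $n$ background segments each, and that any algorithm uses this background to choose among $e^L$ classifiers. At the strictest operating point, we prove that the false alarm probability per segment is at most $(1+o(1))(L/Kn)^K$ for $1\ll L\ll n$. This holds for every glitch population, and the follow-up can match the detection efficiency of the best classifier in the family. No follow-up with that efficiency can guarantee a smaller value, even in the leading constant. Thresholding a trained classifier, as in earlier work, can leave a false alarm probability of order $L/n$. For a small linear classifier and 4.5 days of two-detector data, the guaranteed false alarm rate improves by a factor above 3000, to below $7.6\times10^{-9}$ Hz. The results are analytical. No strain data were analyzed, and there is no gain for a single detector.

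## I. Introduction

Searches for gravitational wave (GW) bursts with LIGO, Virgo and KAGRA must separate rare signals from frequent noise transients. This is especially difficult for core-collapse supernovae (CCSNe), whose waveforms are largely stochastic. The standard tool is coherent WaveBurst (cWB) [1], and its false alarm rate (FAR) is estimated by sliding the data of one detector in time against those of the others.

Machine learning (ML) has become the usual way of lowering this rate. Following Cavaglià et al. [2], Antelis et al. [3] trained linear discriminants and support vector machines on eleven cWB parameters. They measured FAR reductions of about 10 to 100, and up to 1019 with two detectors, where the amount of background set the limit. Later studies use boosted trees [4,5] and neural networks [6,7]. These performances are measured on particular data sets and are not guaranteed for others.

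The obstacle to a guarantee is that time slides reuse the same data [8]. There are $n^K$ combinations of segments, but a glitch type that occurs once in $n$ segments can be absent from all of them. Accordingly, standard learning bounds for such arrays count only about $n$ independent trials [9]. For a score fixed in advance, ranking a candidate in the *inclusive* background, which contains slides of the candidate's own data [10], is valid down to levels of order $n^{-K}$. This is the rank argument for exchangeable arrays [11]. The closest work is that of Khazem [12], who shows for pairs that thresholds are limited to order $1/n$, while inclusive ranking reaches order $1/n^2$. That guarantee is an average over the background, and the score must be learned from independent data. Holding out data, however, gives no assurance that the learned score remains efficient at such low levels.

This paper determines how low a FAR can be *learned* without losing detection efficiency (DE). We obtain three results.

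1. A bound of order $n^{-K}$ holds for every training algorithm, with no held-out data, and with high probability for the background actually observed (Theorem 1).
2. The same follow-up attains the DE of the best score in the family (Theorem 2).
3. The bound is minimax optimal, with the exact constant at the strictest operating point (Theorem 3). For thresholded classifiers the worst case is larger by a factor of order $(n/L)^{K-1}$ (Proposition 1).

Section II describes the model and the follow-up. Section III proves the results and evaluates them in the setting of Ref. [3]. Section IV gives conclusions and limitations.

## II. Methods

### A. cWB analysis

#### 1. Background

The data of each detector $a=1,\dots,K$ are divided into segments of duration $\tau$. We assume that the detectors are independent, and that the noise segments of detector $a$ are independent draws from an unknown law $P_a$. This is an idealized form of the stationarity on which time slides rely. The laws $P_a$ are arbitrary and may contain glitches of any rate, amplitude and shape.

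The background $\mathcal B$ contains $n$ signal-free segments per detector. The candidate $X_0$ consists of one further segment per detector. A *tuple* is a choice of one segment from each detector. Apart from $X_0$, there are two kinds:

- *Background tuples* use only segments of $\mathcal B$. There are $n^K$ of them.
- *Cross tuples* mix segments of $X_0$ with segments of $\mathcal B$. For two detectors there are $2n$ of them.

The false alarm probability (FAP) is the probability of accepting $X_0$ when it is noise. The FAR is $\mathrm{FAP}/\tau$. By the union bound, the probability of a false alarm in an on-source window of length $T_{\rm on}$ is at most $T_{\rm on}\times\mathrm{FAR}$.

#### 2. Sensitivity

When a signal is present, $X_0$ has a law $P_{\rm sig}$ and is independent of $\mathcal B$. This law describes waveforms, distances and the accompanying noise, and it is sampled by injections. The DE is the probability of accepting $X_0\sim P_{\rm sig}$.

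### B. Features and scores

A *score* is a measurable function $s$ of a tuple. For example, one runs cWB on the tuple and applies a classifier to the reconstruction parameters, with $s=-\infty$ if there is no trigger.

We fix a finite family $\mathcal F$ of scores and put $L=\ln|\mathcal F|>0$. Any model stored in $b$ bits has $L\le b\ln2$. A *learner* is any algorithm that selects $\hat s\in\mathcal F$ using $\mathcal B$, injections and random numbers, without seeing $X_0$.

### C. Follow-up algorithm

Fix integers $k,h\ge0$, with $h=0$ if $K=1$. The *cross-checked* follow-up with score $s$ accepts $X_0$ if both of the following hold:

1. At most $k$ background tuples have a score $\ge s(X_0)$.
2. At most $h$ cross tuples have a score $\ge s(X_0)$.

The first condition is a threshold set by the background. The second removes a candidate whose data in one detector score equally well with unrelated data from another.

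Given $\mathcal B$, let $\pi_s$ and $\eta_s$ be the acceptance probabilities for noise and for signal. We write $\hat\pi=\pi_{\hat s}$, so the FAP is $\mathbb E\hat\pi$. The benchmark for efficiency is

$$\eta^*=\max_{s\in\mathcal F}\mathbb E\,\eta_s ,$$

the DE of the best score chosen with full knowledge of the noise laws.

## III. Results

### A. Training and calibrating with the same time slides

Define $q_j=j^K$ if $k=h=0$. Otherwise, define

$$q_j=k+K2^{K-1}(h+j)\,j^{K-1}. \tag{1}$$

**Theorem 1.** *For all noise laws and every integer $m\ge1$,*

$$\mathbb E\Big[\max_{s\in\mathcal F}\pi_s^m\Big]\le|\mathcal F|\prod_{j=1}^m\frac{q_j}{(n+j)^K}. \tag{2}$$

For one score and $k=h=0$, the right side is $\binom{n+m}{m}^{-K}$, and this value is attained. Let the segments be uniform on $(0,1)$ and let $s$ be their product. A candidate is then accepted exactly when each of its segments exceeds the background maximum of its detector. Hence $\pi_s$ is a product of $K$ independent $\mathrm{Beta}(1,n)$ variables, each with $m$th moment $\binom{n+m}{m}^{-1}$. The case $K=1$ is Wilks's classical law [13].

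The proof adds $m$ test tuples and counts the positions they could occupy, a device familiar from scenario optimization [14]. The counting needs two lemmas. The case $\rho=0$ of the first is a special case of Alon's skew set-pair inequality [15].

**Lemma 1.** *Let $u_1,\dots,u_N$ be distinct points of $\mathbb Z^\kappa$, with $\kappa\ge1$. For each $i$ and each coordinate $a$, let $\Delta_i^a$ be a set of at most $m-1$ integers that does not contain $u_i^a$. Say that $u_j$ survives $\Delta_i$ if $u_j^a\notin\Delta_i^a$ for all $a$. Suppose that, for each $i$, at most $\rho$ of the points $u_1,\dots,u_{i-1}$ survive $\Delta_i$. Then $N\le m^\kappa$ if $\rho=0$, and in general $N\le2^\kappa(\rho+m)m^{\kappa-1}$.*

*Proof.* Let $\rho=0$ and put

$$p_i(z)=\prod_a\prod_{v\in\Delta_i^a}(z^a-v).$$

Then $p_i(u_i)\ne0$, and $p_i(u_j)=0$ for $j<i$. Evaluating a vanishing linear combination at $u_1,u_2,\dots$ in turn shows that the $p_i$ are linearly independent. They have degree at most $m-1$ in each variable, so $N\le m^\kappa$.

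For general $\rho$, color the points in order with $c=\lceil(\rho+1)/m\rceil$ colors. Give $u_i$ the color that is least frequent among its earlier survivors. At most $\lfloor\rho/c\rfloor\le m-1$ of them then share its color. For each of these, choose a coordinate in which it differs from $u_i$, and add its value there to $\Delta_i$. The first case now applies to each color class, with $2m-1$ in place of $m$. Thus $N\le c(2m-1)^\kappa$, and $c\le(\rho+m)/m$. ∎

Now fix a score and an array with $n+m$ numbered segments per detector. Call a tuple $u$ a *contender* if one can delete $m-1$ segments from each detector, none belonging to $u$, so that $u$ is accepted when the other remaining segments serve as its background.

**Lemma 2.** *There are at most $q_m$ contenders.*

*Proof.* List the contenders $u_1,\dots,u_N$ by nonincreasing score, and let $\Delta_i$ be a deletion that works for $u_i$. An earlier contender that survives $\Delta_i$ scores at least as high as $u_i$. It is a cross tuple for $u_i$ if the two share a segment, and a background tuple otherwise. So there are at most $h$ earlier survivors of the first kind and at most $k$ of the second.

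If $k=h=0$, Lemma 1 gives $N\le m^K$. If $K=1$, each contender other than $u_N$ either is deleted by $\Delta_N$ or survives it, so $N\le k+m$.

Let $K\ge2$. Consider the contenders that contain one fixed segment, and drop that coordinate. Lemma 1, with $\kappa=K-1$ and $\rho=h$, bounds their number by $2^{K-1}(h+m)m^{K-2}$. Every contender other than $u_N$ either contains one of the $K(m-1)$ segments of $\Delta_N$ or is among its at most $k+h$ survivors. Therefore

$$N\le1+k+h+K(m-1)2^{K-1}(h+m)m^{K-2}\le q_m .$$

The last step uses $1+h\le K2^{K-1}(h+m)m^{K-2}$. ∎

*Proof of Theorem 1.* Draw $m$ further independent noise tuples. Given $\mathcal B$, the probability that $s$ accepts all of them is $\pi_s^m$. The left side of Eq. (2) is therefore at most the probability that some $s\in\mathcal F$ accepts all of them.

Pool the $n+m$ segments of each detector. A *placement* is an ordered list of $m$ tuples with no segment in common. There are $\prod_{j=1}^m(n+j)^K$ placements. Call a placement *good for $s$* if $s$ accepts each of its tuples when the $n$ unused segments of each detector serve as background.

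The first tuple of a good placement is a contender, so it has at most $q_m$ possible values. After its segments are removed, the remaining list is a good placement of $m-1$ tuples in an array of size $n+m-1$. By induction, at most $\prod_jq_j$ placements are good for $s$. At most $|\mathcal F|\prod_jq_j$ are thus good for some score.

The pooled segments are exchangeable within each detector, so all placements have the same probability of being good for some score. That probability is the expected number of such placements divided by the total number, which gives Eq. (2). ∎

**Corollary 1.** *Every learner satisfies*

$$\mathrm{FAP}\le e\,q_{\lceil L\rceil}/n^K . \tag{3}$$

*If $k=h=0$ and $m=\lceil L/K\rceil$, it also satisfies*

$$\mathrm{FAP}\le(e\sqrt m)^{K/m}\,(m/n)^K . \tag{4}$$

*Proof.* By Jensen's inequality and Eq. (2), $\mathbb E\hat\pi\le e^{L/m}(\prod_jq_j)^{1/m}/n^K$ for every $m$. For Eq. (3), take $m=\lceil L\rceil$ and use $q_j\le q_m$. For Eq. (4), use $e^{L/m}\le e^K$ and $m!\le e\sqrt m\,(m/e)^m$. ∎

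Theorem 1 also gives a confidence limit for an existing classifier. Suppose that a learner outputs a score $\hat s$ and a threshold $\hat t$, and that $\hat k$ background tuples exceed the threshold. Accept a candidate if $\hat s(X_0)>\hat t$ and condition 2 holds. This only removes events from the output of the original classifier. For $\varepsilon>0$ and $0<\delta<1$, put

$$\Lambda_j=\ln\frac{|\mathcal F|(j+1)(j+2)}{\delta}.$$

**Corollary 2.** *With probability at least $1-\delta$, the FAP of this rule, given the training data, is at most*

$$e^{\varepsilon}\,\frac{\hat k+K2^{K-1}(h+m)m^{K-1}}{n^K},\qquad m=\lceil\Lambda_{\hat k}/\varepsilon\rceil . \tag{5}$$

*Proof.* Fix $k$ and take $m=\lceil\Lambda_k/\varepsilon\rceil$. By Markov's inequality and Eq. (2),

$$\Pr\big(\max_s\pi_s>e^\varepsilon q_m/n^K\big)\le|\mathcal F|e^{-\varepsilon m}\le\frac{\delta}{(k+1)(k+2)} .$$

These probabilities sum to at most $\delta$ over $k\ge0$. A candidate above $\hat t$ satisfies condition 1 with $k=\hat k$, and the expression in Eq. (1) also bounds $q_m$ when $k=h=0$. ∎

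Thus the rate $\hat k/n^K$ measured on the *training* slides is an upper limit, up to the factor $e^\varepsilon$ and an additive term of order $n^{-K}$. Two extensions are useful in practice.

*Fewer slides.* Suppose that only $M$ background tuples are analyzed, drawn uniformly with replacement, and that $\hat\jmath$ of them exceed $\hat t$. Put

$$f_j=\frac{\varepsilon j+\Lambda_j}{(1-e^{-\varepsilon})M}.$$

Then $\hat k\le n^Kf_{\hat\jmath}$ except with probability $\delta$. To see this, fix $s$ and $j$. Among the nested sets $\{s>t\}$, take the smallest that contains a fraction $f>f_j$ of the array, if there is one. By Chernoff's bound, it receives at most $j$ draws with probability at most $\exp[\varepsilon j-(1-e^{-\varepsilon})Mf]\le e^{-\Lambda_j}$. A union bound over $s$ and $j$ proves the claim. The bound on $\hat k$ can be inserted in Eq. (5), at confidence $1-2\delta$.

*Real weights.* The proof of Theorem 1 uses a score only through the ordering, with ties, that it induces on the pooled tuples. For linear scores in $D$ features, this ordering is the sign pattern of at most $H=\binom{(n+m)^K}{2}$ linear forms in the weights. There are at most $\sum_{i\le D}2^i\binom Hi\le(n+m)^{2KD}$ such patterns. Hence Eq. (2) holds for $m\le n$ with $|\mathcal F|$ replaced by $(2n)^{2KD}$.

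### B. Detection efficiency

Since the preceding bounds hold for every learner, training can be devoted entirely to efficiency.

**Theorem 2.** *(a) Draw $J$ independent injections from $P_{\rm sig}$, independently of $\mathcal B$. Choose the score whose cross-checked follow-up accepts the most injections. Then*

$$\mathrm{DE}\ge\eta^*-\sqrt{L/(2J)} .$$

*Maximizing $\eta_s$ itself gives $\mathrm{DE}\ge\eta^*$.*

*(b) Suppose that $\mathcal F$ contains the likelihood ratio $\ell=dP_{\rm sig}/d(P_1\times\dots\times P_K)$, and that under the signal $\ell(X_0)$ almost surely ties with no other tuple. Take $k=r-1$, and $h=r-1$ if $K\ge2$. Consider any test whose FAP is at most $r/(n+1)^K$ whenever the $n+1$ segments are exchangeable separately within each detector. Its DE is at most $\eta^*$.*

*Proof.* (a) Let $\tilde\eta_s$ be the accepted fraction of injections, and let $s^*$ attain $\eta^*$. Since $\tilde\eta_{\hat s}\ge\tilde\eta_{s^*}$,

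$$\mathbb E\eta_{\hat s}\ge\mathbb E\tilde\eta_{s^*}-\mathbb E\max_s(\tilde\eta_s-\eta_s).$$

The first term is $\eta^*$. Given $\mathcal B$, each difference is centered and, by Hoeffding's lemma, sub-Gaussian with variance parameter $1/(4J)$. The expected maximum is therefore at most $\sqrt{L/(2J)}$. The last claim follows from $\mathbb E\max_s\eta_s\ge\max_s\mathbb E\eta_s$.

(b) We use the argument of Lehmann and Stein [16]. For a tuple $x$ of the pooled array, let $\varphi_x\in[0,1]$ be the acceptance probability of the test, averaged over the relabelings that make $x$ the candidate. A uniformly random relabeling of a fixed array is exchangeable, so $\sum_x\varphi_x\le r$. Moreover,

$$\mathrm{DE}=(n+1)^{-K}\,\mathbb E_{\rm noise}\sum_x\ell(x)\varphi_x .$$

The sum is at most the sum of the $r$ largest values of $\ell$. So the DE is at most the probability, under the signal, that at most $r-1$ tuples have a larger $\ell$ than $X_0$. In the absence of ties, this event implies conditions 1 and 2. ∎

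Part (b) covers every classifier that is trained on independent data and calibrated by inclusive time slides, whatever its architecture.

### C. Comparison with other follow-up methods

We first consider the procedure of Ref. [3], which trains a classifier and then thresholds its score on new data.

**Proposition 1.** *Let $K\ge2$, $n\ge2$ and $1\le b\le n$. There are a family of $2^b$ linear scores, a signal law, and a set of noise laws with $\eta^*=1$, such that the following holds. Every rule that selects $(\hat s,\hat t)$ in training, accepts when $\hat s(X_0)>\hat t$, and always has DE equal to 1, has*

$$\mathrm{FAP}\ge b/(8n)$$

*for one of these noise laws.*

*Proof.* Fix $\omega\in\{\pm1\}^b$. In detector 1, the noise produces each symbol $(i,\omega_i)$, $i=1,\dots,b$, with probability $1/n$, and the symbol $0$ otherwise. The other detectors produce only $0$. The signal is the tuple $(*,\dots,*)$.

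Let the feature $\xi_0$ indicate the signal tuple. Let $\xi_i=\pm1$ if the first segment is $(i,\pm1)$, and $\xi_i=0$ otherwise. The scores are $\xi_0+\sum_i\sigma_i\xi_i$ with $\sigma\in\{\pm1\}^b$. For $\sigma=-\omega$, the signal scores 1 and all other tuples score at most 0, so $\eta^*=1$.

A rule that accepts the signal has $\hat t<1$. Draw $\omega$ uniformly. Type $i$ is absent from $\mathcal B$ with probability $(1-1/n)^n\ge1/4$. In that case $\hat\sigma_i=\omega_i$ with probability $1/2$, and the rule then accepts this glitch, whose probability is $1/n$. Summing over $i$ gives an average FAP of at least $b/(8n)$. ∎

Measuring the FAR of such a classifier in a second time window reveals this rate but does not lower it. On the same problem, the cross-checked follow-up with $k=h=0$ has DE equal to 1 and obeys Eq. (4).

We now compare with all possible methods. A *problem* consists of the segment spaces, a family with $\ln|\mathcal F|\le L$, and a signal law. A follow-up may know the problem, but not the noise laws, and may be any randomized function of $\mathcal B$ and $X_0$. For each problem, take the infimum of the worst-case FAP over follow-ups that have $\mathrm{DE}\ge\eta^*$ for all noise laws. Let $R$ be the supremum of this quantity over problems.

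**Theorem 3.** *Fix $K$, and let $L\to\infty$ with $L/n\to0$.*

*(a) If $k=h=0$, then*

$$R=(1+o(1))\Big(\frac{L}{Kn}\Big)^K .$$

*(b) If $K\ge2$ and $k+1,\,h+1\le n/(4K)^K$, then, up to factors depending only on $K$,*

$$R\asymp\frac{k+(h+L)L^{K-1}}{n^K}.$$

*The follow-up of Theorem 2(a) that maximizes $\eta_s$ attains both rates.*

*Proof.* The upper bounds follow from Corollary 1 and Theorem 2(a). We prove three lower bounds.

*Step 1: the term $L^K$.* The segments are symbols, either $0$ or a pair $(i,j)$ with $1\le i\le d$ and $1\le j\le g$. We call $i$ the group of the symbol. In each detector, one symbol in each group is *hidden*. The noise never produces hidden symbols. It produces each other nonzero symbol with probability $p$, and $0$ otherwise. The signal consists of $K$ independent uniform nonzero symbols.

For each choice of hidden symbols, $\mathcal F$ contains the score that is 1 on tuples made only of these symbols and 0 elsewhere. Thus $|\mathcal F|=g^{dK}$. The correct score vanishes on all cross and background tuples, so $\eta^*\ge g^{-K}$ for all $k$ and $h$.

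Let a follow-up accept $x$ with probability $\varphi(\mathcal B,x)$. Suppose that $\mathrm{DE}\ge\theta g^{-K}$ for every choice of hidden symbols, where $0<\theta\le1$. Draw the hidden symbols uniformly. Summing over the $(dg)^K$ tuples of nonzero symbols gives

$$\mathbb E\sum_x\varphi(\mathcal B,x)\ge\theta d^K .$$

All choices compatible with $\mathcal B$ have the same likelihood. Given $\mathcal B$, the hidden symbols are therefore independent, and each is uniform among the unseen symbols of its group.

In one group, the expected number of unseen noise symbols is $\mu=(g-1)(1-p)^n$. The indicators of unseen symbols are negatively associated, so Chernoff's lower-tail bound applies to their sum [17]. Hence a group has at most $\mu/2$ unseen symbols with probability at most $e^{-\mu/8}$.

Discard every $x$ that uses such a group. On average this removes at most $K(dg)^Ke^{-\mu/8}$ tuples. If $\mu>2$, a remaining $x$ contains no hidden symbol with conditional probability at least $(1-2/\mu)^K$. In that case the noise produces $x$ with probability $p^K$. The average FAP is therefore at least

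$$(dp)^K\,(1-2/\mu)^K\,\big[\theta-Kg^Ke^{-\mu/8}\big]. \tag{6}$$

Fix $g\ge2$ and $0<\varepsilon<1$. Take

$$d=\Big\lfloor\frac{L}{K\ln g}\Big\rfloor,\qquad p=\frac{(1-\varepsilon)\ln g}{n}.$$

This defines a noise law for large $n$, because $dgp\to0$. In the limit, $dp\sim(1-\varepsilon)L/(Kn)$ and $\mu\to(g-1)g^{\varepsilon-1}$. Letting $g\to\infty$ and then $\varepsilon\to0$ in Eq. (6) gives the lower bound

$$(\theta-o(1))\,(L/Kn)^K .$$

With $\theta=1$, this proves (a) and gives the term $L^K$ in (b).

*Step 2: the term $hL^{K-1}$.* Use the construction of Step 1 in the first $K-1$ detectors. In the last detector, the signal always produces $*$. The noise there produces $*$ with probability $w=(h+1)/(2n)$, and $0$ otherwise. Multiply every score by the indicator of $*$ in that detector.

For the correct score, the only other tuples scoring 1 are cross tuples, and their number is at most the number of $*$ symbols in $\mathcal B$. By Markov's inequality, this exceeds $h$ with probability at most $1/2$. Hence $\eta^*\ge g^{-(K-1)}/2$.

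Given a follow-up, fix the last segment of the candidate to $*$ and regard the last detector's background as internal randomness. This yields a follow-up for $K-1$ detectors with $\theta=1/2$. The original FAP is at least $w$ times its FAP. By Step 1,

$$R\ge\Big(\frac14-o(1)\Big)\frac{h+1}{n^K}\Big(\frac L{K-1}\Big)^{K-1}.$$

*Step 3: the term $k$.* Put $w=1/(4Kn)$ and $V=(k+1)(4K)^K/4$, so that $Vw\le1$. In each detector, the noise produces each of the symbols $1,\dots,V$ with probability $w$, and $0$ otherwise. The signal is $(i,\dots,i)$ with $i$ uniform. Use the single score that is 1 on these diagonal tuples and 0 elsewhere.

The expected number of background tuples scoring 1 is $n^KVw^K=(k+1)/4$. Condition 1 therefore fails with probability at most $1/4$. A cross tuple scores 1 only if $i$ occurs in $\mathcal B$, which has probability at most $Knw=1/4$. Hence $\eta^*\ge1/2$.

The noise law of $X_0$ dominates $Vw^KP_{\rm sig}$. Every follow-up with $\mathrm{DE}\ge1/2$ thus has $\mathrm{FAP}\ge Vw^K/2=(k+1)/(8n^K)$.

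The largest of the three lower bounds is at least their average, which proves (b). ∎

The small benchmark efficiency in Step 1 is not essential. One can give almost all the signal probability to a new tuple of symbols that the noise never produces and that every score rates 1. Then $\eta^*$ is close to 1, and matching it still requires DE at least $g^{-K}$ on the original component.

### D. Values for the L1H1 network

Take $K=2$, $\tau=1$ s and $k=h=0$. Use a linear classifier on the eleven features of Ref. [3], with weights on a fixed 8-bit grid. Then $b=88$ and $m=31$, and Eq. (4) gives $\mathrm{FAP}\le1146/n^2$. For families of this size, Proposition 1 shows that thresholding cannot guarantee less than $11/n$.

Table I evaluates these formulas. Its first two rows use the coincident live times of the first window of Ref. [3] and of its three windows together.

**Table I.** Worst-case FAR for families of $2^{88}$ scores. The last column is the guaranteed one-sided significance of an accepted candidate in a one-day on-source window.

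| Live time | Thresholding, at least (Hz) | Cross-checked, at most (Hz) | Gain | Significance |
|---|---|---|---|---|
| 1.50 d | $8.4\times10^{-5}$ | $6.9\times10^{-8}$ | $1.2\times10^3$ | $2.5\sigma$ |
| 4.52 d | $2.8\times10^{-5}$ | $7.6\times10^{-9}$ | $3.7\times10^3$ | $3.2\sigma$ |
| 30 d | $4.2\times10^{-6}$ | $1.8\times10^{-10}$ | $2.4\times10^4$ | $4.1\sigma$ |

For reference, Antelis et al. measured $9.76\times10^{-6}$ Hz before their classifier and $9.58\times10^{-9}$ Hz after it. The guarantee in the second row is below the latter value and holds for all noise laws in the model.

This comparison has two qualifications. The table uses all $n^2$ slides, which is about 530 years of background in the first row, against 4.6 years in Ref. [3]. It also uses a different operating point, so it does not show that their efficiency curves are retained.

## IV. Conclusions

This work established the lowest false alarm probability that a supervised follow-up can guarantee while matching the efficiency of the best available score. At the strictest operating point it is $(L/Kn)^K$ to leading order, so each independent detector contributes its own factor $L/(Kn)$. Thresholding a trained classifier can lose all but one of these factors. Comparing each candidate with slides of its own data recovers them, and it allows the same background to be used for training and for calibration.

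There are several limitations. The gain is in the worst-case guarantee, and it may be smaller on favorable data. We have not measured detection ranges or compared them with those of Refs. [3–7]. Efficiency is guaranteed only for the injected population and relative to the chosen family. For very large models the term $L^K$ makes the bound weak, unless most parameters are fixed using independent data. With one detector there are no cross tuples, and the rate remains $L/n$.

Finally, the proofs assume independent, identically distributed segments. The natural next steps are to extend Theorem 1 to slowly drifting noise and to measure the cost of the cross-check with CCSN injections.
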